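# Strong unique continuation for Minkowski functionals of holomorphic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosiński proved that an identity $\mu\circ f=(\nu\circ g)^q$ propagates from a neighbourhood of a common zero of $f$ and $g$, provided that both maps are open and $\mu,\nu$ are Minkowski functionals of bounded balanced domains. He asked whether openness can be weakened. We replace it by a necessary and sufficient condition on $f$ alone. We also show that the identity need not be assumed on any open set: agreement to a finite order at one point suffices, and this order does not depend on $\mu,\nu,q$. The results extend to unbounded domains, to quasi-balanced domains and to targets of different dimensions.

## 1. Introduction

Throughout, $U\subset\mathbb C^k$ is a domain and $a\in U$. The maps $f:U\to\mathbb C^n$ and $g:U\to\mathbb C^m$ are holomorphic and vanish at $a$, but not identically.

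### 1.1. Known results

**Theorem (Kosiński [K, Theorem 1.1]).** *Let $m=n$, let $\mu,\nu$ be Minkowski functionals of bounded balanced domains, and let $f$ and $g$ be open near $a$. If $\mu\circ f=(\nu\circ g)^q$ near $a$, then $q\in\mathbb Q_{>0}$, the equality holds on $U$, and for some $p\ge1$*
$$f_i^p+Q_{i1}(g)f_i^{p-1}+\dots+Q_{ip}(g)=0\qquad(1\le i\le n),\tag{1}$$
*where $Q_{ij}$ is a homogeneous polynomial of degree $jq$.*

A homogeneous polynomial of non-integral degree is understood to be zero. The case in which one map is the identity underlies the Cartan-type theorems for proper maps of Berteloot–Patrizio [BP] and Boutat [B]. A quasi-balanced version of the propagation statement is given in [K, Corollary 3.1].

Kosiński showed that openness cannot simply be dropped and asked whether it can be weakened. He noted that the question is easy for $n=2$, by an argument that does not apply for $n\ge3$ [K, Remark 2.4]. I know of no later improvement of his theorem.

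### 1.2. The new result in Kosiński's setting

Let $C_f$ be the set of all limits $\lim t_jf(x_j)$ with $t_j\in\mathbb C$ and $x_j\to a$. This is a closed cone. Call $f$ **full at $a$** if $C_f=\mathbb C^n$.

Open maps are full. So is every map whose lowest-order Taylor term at $a$ has generic rank $n$. An example is the non-open map $(x_1x_2,x_2x_3,x_3x_1)$ at $0$.

**Theorem A.** *Let $m=n$ and let $f$ be full at $a$. There is $N=N(f,g,a)$ with the following property. Let $\mu$ be the Minkowski functional of a bounded balanced domain, $\nu$ that of any balanced domain, and $q>0$. Suppose that*
$$\mu(f(x))-\nu(g(x))^q=O(|x-a|^N)\qquad(x\to a).\tag{2}$$
*Then $q$ is rational, (1) holds, and $\mu\circ f=(\nu\circ g)^q$ on $U$ outside a proper analytic subset. The equality holds on all of $U$ if $f$ is open near $a$, or if each of $\mu,\nu$ is continuous or plurisubharmonic.*

*Conversely, if $f$ is not full at $a$, there are a norm $\mu$ and a map $g:U\to\mathbb C^n$ such that $\mu\circ f=\mu\circ g$ holds near $a$ and fails on a nonempty open subset of $U$.*

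This contains Kosiński's theorem and answers his question. There is no openness assumption on $g$ and no boundedness assumption on the second domain. The sufficiency of (2) is new even for two open maps and two norms.

### 1.3. The general theorem

Give $\mathbb C^n$ positive integer weights $\alpha_j$, and put
$$t\cdot y=(t^{\alpha_1}y_1,\dots,t^{\alpha_n}y_n),\qquad \|y\|=\max_j|y_j|^{1/\alpha_j}.$$
Give $\mathbb C^m$, with coordinates $z$, weights $\beta_j$ in the same way.

A **gauge** is an upper semicontinuous function $\mu:\mathbb C^n\to[0,\infty)$ with $\mu(t\cdot y)=|t|\mu(y)$. Equivalently, it is the Minkowski functional of a possibly unbounded quasi-balanced domain $D_\mu=\{\mu<1\}$. We always have $\mu\le C\|\cdot\|$. The reverse inequality holds exactly when $D_\mu$ is bounded.

Define $C_f$ as before, using the weighted action. Let $A_f$ be the Zariski closure of $\{t\cdot f(x):t\in\mathbb C,\ x\in U\}$. It is an irreducible algebraic cone containing $C_f$. Call $f$ **conical at $a$** if $C_f=A_f$. Full maps are conical.

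A gauge $\mu$ is **nondegenerate** on an irreducible algebraic cone $A$ if no nonzero algebraic vector field $\xi$, regular on a nonempty Zariski open subset of $A_{\rm reg}$, satisfies $\xi\mu=0$ there in the sense of distributions. This is a nonsmooth analogue of Stanton's holomorphic nondegeneracy [St], whose role in algebraicity problems was found by Baouendi and Rothschild [BR].

Call $\mu$ **definite** if either $D_\mu$ is bounded, or $\log\mu$ is plurisubharmonic and $\mu>0$ off the origin. Domains of the second kind can be unbounded [A]. By Proposition 1 below, definite gauges are nondegenerate on every cone.

**Theorem B.** *Let $f$ be conical at $a$ and let $\dim A_g\le\dim A_f$. There is $N$, depending only on $f,g,a$ and the weights, with the following property. Let $\mu$ be a gauge that is nondegenerate on $A_f$, let $\nu$ be any gauge, and let $q>0$. If (2) holds, then:*

1. *$q=q_1/q_2$ for positive integers $q_1,q_2$. The Zariski closure $Z$ of*
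$$\{(t^{q_1}\cdot f(x),\,t^{q_2}\cdot g(x)):t\in\mathbb C,\ x\in U\}$$
*satisfies $\dim Z=\dim A_f=\dim A_g$.*
2. *$\mu(y)=\nu(z)^q$ on a dense Zariski open subset of $Z$, and $\mu\circ f=(\nu\circ g)^q$ outside a proper analytic subset of $U$.*
3. *The last equality holds on all of $U$ if $f$ is open near $a$, or if each of $\mu,\nu$ is continuous or plurisubharmonic.*
4. *If $\mu$ is definite, then (1) holds with $Q_{ij}$ weighted homogeneous of degree $jq\alpha_i$.*

The direct part of Theorem A is the special case $A_f=\mathbb C^n$, $m=n$, with all weights equal to $1$.

**Corollary C.** *Let $n,m$ be arbitrary, let $f,g$ be conical at $a$, let $\mu,\nu$ be definite, and let $q>0$. If $\mu\circ f-(\nu\circ g)^q$ vanishes to infinite order at $a$, then all conclusions of Theorem B hold.*

When one map is the identity, we obtain the optimal order of vanishing.

**Theorem D.** *Let $m=n$. Let $\mu$ be nondegenerate on $\mathbb C^n$, let $\nu$ be any gauge, and let $g:(\mathbb C^n,0)\to(\mathbb C^n,0)$ be a holomorphic germ. Suppose that, for real numbers $p>0$ and $\tau\ge0$,*
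$$\nu(g(x))=\mu(x)^p+o(\|x\|^{p+\tau}).$$
*Then every nonzero Taylor term of $g_l$ has weighted degree either equal to $p\beta_l$ or greater than $p\beta_l+\tau$.*

For example, take all weights equal to $1$ and $D_\mu$ bounded. Then $\nu(g(x))=\mu(x)+o(|x|^j)$ forces the $j$-jet of $g$ to be linear, for every integer $j\ge1$.

Section 5 shows in what sense the hypotheses are sharp.

## 2. Preliminaries

We use three elementary facts.

**(F1)** Let $\xi$ be a holomorphic vector field and $w$ a real, locally bounded Borel function. Then $\xi w=0$ if and only if $w$ is invariant almost everywhere under the local complex flow of $\xi$. Indeed, $\xi w=0$ means that $\operatorname{Re}(c\xi)w=0$ for all $c\in\mathbb C$, and one differentiates along these real flows in the sense of distributions. Consequently:

- $\xi w=0$ implies $\xi(\Theta\circ w)=0$ for every locally bounded Borel function $\Theta$;
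- if $\xi$ annihilates a holomorphic map $G$, then $\xi(\psi\circ G)=0$ for every locally bounded Borel function $\psi$.

**(F2)** A finite plurisubharmonic function is approximately continuous at every point, by upper semicontinuity and the submean inequality. Two approximately continuous functions that agree almost everywhere agree everywhere.

**(F3)** An irreducible algebraic cone $Z$ with positive weights is irreducible as an analytic germ at $0$. To see this, let $h_1,h_2$ be holomorphic germs, neither vanishing identically on $(Z,0)$. Let $P_i$ be the lowest weighted homogeneous term of $h_i$ that is not identically zero on $Z$. Choose $\zeta\in Z$ with $P_1(\zeta)P_2(\zeta)\ne0$. Then $(h_1h_2)(t\cdot\zeta)\not\equiv0$.

**Proposition 1.**

(a) *A definite gauge is nondegenerate on every irreducible algebraic cone $A\ne\{0\}$.*

(b) *If $\mu$ is $C^2$ near one point of $\{\mu=1\}$, and this hypersurface is Levi nondegenerate there, then $\mu$ is nondegenerate on $\mathbb C^n$.*

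*Proof.* (a) Suppose that $\xi\mu=0$ on a nonempty Zariski open set $A'\subset A_{\rm reg}$. After shrinking $A'$ and renumbering, we may assume that $A'=A\cap\{P\ne0\}$ for a polynomial $P$, and that $y_1,\dots,y_l$ are local coordinates at every point of $A'$. Let $dV$ and $\operatorname{div}$ denote Lebesgue measure and holomorphic divergence in these coordinates. Multiplying $\xi$ by a power of $P$, we may assume that all $\xi y_j$, as well as $\xi P/P$ and $\operatorname{div}\xi$, are restrictions of polynomials.

We first show that $D=A'\cap D_\mu$ has finite moments of all orders. Put $S=A\cap\{1\le\|y\|\le2\}$. We claim that
$$\int_S\mu^{-L}\,dV<\infty\qquad\text{for every }L>0.$$
On a resolution of singularities of $A$, the measure $dV$ is given by a smooth form. If $D_\mu$ is bounded, then $\mu^{-L}$ is bounded on $S$. In the other case, the pull-back of $\log\mu$ is plurisubharmonic and finite at every point over $S$, so its Lelong numbers there vanish. Skoda's theorem [Sk] implies that $e^{-L\phi}$ is locally integrable for all $L$ near any point where a plurisubharmonic function $\phi$ has Lelong number zero. This proves the claim.

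By homogeneity, for $i,j\ge0$,
$$\int_{D\cap(2^i\cdot S)}\|y\|^j\,dV\le\int_{2^i\cdot S}\|y\|^j\mu^{-L}\,dV\le C_{j,L}\,2^{i(j+2\alpha_1+\dots+2\alpha_l-L)}.$$
This is summable in $i$ for large $L$. Bounded subsets of $A$ have finite measure, so all moments of $D$ are finite.

For a polynomial $Q$, put $Q^*=\xi Q+Q\operatorname{div}\xi$. This is again the restriction of a polynomial. Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\varepsilon<1$, the function
$$\chi_\varepsilon=\chi(\varepsilon|y|)\,\chi(\varepsilon/|P|)$$
has compact support in $A'$. By (F1), $\xi\mathbf 1_D=0$. Testing this against $\chi_\varepsilon Q\overline{Q^*}$ gives
$$\int_D\chi_\varepsilon|Q^*|^2\,dV+\int_DQ\overline{Q^*}\,\xi\chi_\varepsilon\,dV=0.$$
As $\varepsilon\to0$, we have $\chi_\varepsilon\to1$ and $\xi\chi_\varepsilon\to0$ pointwise. Moreover $|\xi\chi_\varepsilon|\le C\big(\sum_j|\xi y_j|+|\xi P/P|\big)$. Dominated convergence gives $Q^*=0$ on the nonempty open set $D$. Taking $Q=1$ and then $Q=y_j$, we get $\xi y_j=0$ for all $j$. Thus $\xi=0$.

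(b) Suppose that $\xi\mu=0$. Near the given point, $\xi$ is then complex tangent to the level sets of $\mu$. Differentiating gives $\sum_i\xi_i\,\partial_i\bar\partial_j\mu=0$ for all $j$, so $\xi$ lies in the kernel of their Levi forms. Hence $\xi$ vanishes on an open set, and therefore identically. ∎

## 3. Proof of Theorem B

The idea is to blow up until a compact divisor over $a$ sees almost all directions of $A_f$. If $f$ and $g$ were not algebraically related, a limit along this divisor would produce an algebraic vector field annihilating $\mu$.

### Step 0. Coordinates on the cones

Delete the components of $f$ and $g$ that vanish identically, and restrict the gauges accordingly. Let $r=\gcd(\alpha_j)$. The group of Laurent monomials in $y$ has a basis $y_0,u_1,\dots,u_{n-1}$ of weights $r,0,\dots,0$. These are coordinates on $(\mathbb C^*)^n$, and $t\cdot(y_0,u)=(t^ry_0,u)$. Choose $r'$ and $(z_0,v)$ in the same way for $\mathbb C^m$. On the tori,
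$$\mu(y)=|y_0|^b\varphi(u),\qquad \nu(z)^q=|z_0|^c\psi(v),\qquad b=\frac1r,\quad c=\frac q{r'},$$
where $\varphi,\psi$ are locally bounded Borel functions. Also
$$A_f\cap(\mathbb C^*)^n=\mathbb C^*\times M,$$
where $M\subset(\mathbb C^*)^{n-1}$ is a closed irreducible subvariety of dimension $d=\dim A_f-1$.

Define meromorphic functions and maps on $U$ by
$$f_0=y_0(f),\qquad F=u(f),\qquad g_0=z_0(g),\qquad G=v(g).$$
Let $U^*$ be the connected open set on which no component of $f$ or $g$ vanishes. On $U^*$ put
$$\omega=b\frac{df_0}{f_0}-c\frac{dg_0}{g_0},\qquad H=\frac{|g_0|^c}{|f_0|^b},\qquad R=\frac{\mu(f)-\nu(g)^q}{|f_0|^b}=\varphi(F)-H\psi(G).$$
Then $\partial H=-\tfrac12H\omega$.

### Step 1. A divisor dominating $M$

Let $K$ be a common multiple of the $\alpha_j$, and put
$$\rho(y)=[y_1^{K/\alpha_1}:\dots:y_n^{K/\alpha_n}].$$
Apply Hironaka's principalization theorem [H, BM] to the product of the ideal of $a$ and the ideal $(f_1^{K/\alpha_1},\dots,f_n^{K/\alpha_n})$. Over a small ball $V\ni a$, it gives a finite composition of smooth blow-ups $\pi:Y\to V$ that turns this product into the ideal of a simple normal crossing divisor. Both factors become invertible. Hence:

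- $\pi^{-1}(a)$ is a finite union of smooth hypersurfaces, each a projective variety;
- $\hat F=\rho\circ f\circ\pi$ extends to a holomorphic map $Y\to\mathbb P^{n-1}$.

We lift meromorphic functions, forms and vector fields to $Y$ without changing notation.

Since $f$ is conical, every $y\in A_f\setminus\{0\}$ is a limit of points $t_j\cdot f(x_j)$ with $x_j\to a$. Properness of $\pi$ gives $\rho(y)\in\hat F(\pi^{-1}(a))$. The image of each component of $\pi^{-1}(a)$ is algebraic, and $A_f$ is irreducible. Therefore one component $E$ satisfies
$$\rho(A_f\setminus\{0\})\subset\hat F(E).$$

Write $\operatorname{ord}$ for the order along $E$. The set $\hat F(E)$ lies in no coordinate hyperplane, so all the functions $f_j^{K/\alpha_j}$ have the same order. Thus $\operatorname{ord}f_j=\kappa\alpha_j$ for a rational number $\kappa$, and $\kappa>0$ because $f(a)=0$. It follows that
$$\operatorname{ord}F_j=0,\qquad b\operatorname{ord}f_0=\kappa.$$
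So $F$ restricts to a rational map $E\dashrightarrow M$.

This map is dominant. Indeed, on the torus $\rho=\bar\rho\circ u$, where $\bar\rho$ is a homomorphism of tori with finite kernel. We have $\hat F|_E=\bar\rho\circ F|_E$, and $\hat F(E)$ contains the $d$-dimensional set $\bar\rho(M)$.

Choose a nonempty Zariski open set $E^\circ\subset E$ such that:

- near $E^\circ$, no $f_j$ or $g_j$ vanishes off $E$;
- $F$ maps $E^\circ$ submersively into $M_{\rm reg}$.

Every point of $E^\circ$ has an **adapted chart** $(u,w,s)$. Here $u$ ranges over a coordinate neighbourhood in $M_{\rm reg}$, the pair $(w,s)$ ranges over a polydisc centred at $0$, and
$$F(u,w,s)=u,\qquad E=\{s=0\}.$$
The tuples $u$ and $w$ may be empty. Any given germ of a holomorphic section of $F|_{E^\circ}$ can be made equal to $\{w=s=0\}$, by a change of the form $w\mapsto w-w(u)$.

In an adapted chart, each $f_j$ and $g_j$ is a unit times a power of $s$. Also $|\pi-a|=O(|s|)$. Hence (2) gives, locally uniformly in $(u,w)$,
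$$R=O(|s|^{N-\kappa}).\tag{3}$$

### Step 2. The key claim

Let $\mathcal M$ be the field of meromorphic functions on $V$.

**Claim.** *If $N$ is large enough, independently of $\mu,\nu,q$, then $\omega$ and all the $dF_j$ lie in the $\mathcal M$-span of the $dG_j$.*

Fix a finite $\mathcal M$-basis of the space of meromorphic vector fields on $V$ that annihilate $G$. If the claim fails, then for some basis element $\eta_0$ the functions
$$\eta_0F_1,\ \dots,\ \eta_0F_{n-1},\ \omega(\eta_0)$$
are not all zero. Divide $\eta_0$ by a nonzero one of least order along $E$, and call the result $\eta$. Put
$$\theta=(\eta F_1,\dots,\eta F_{n-1}),\qquad\lambda=\omega(\eta).$$
Then $\eta G=0$. All components of $(\theta,\lambda)$ have nonnegative order along $E$, and one of them is identically $1$.

The pole order of $\eta$ along $E$ is at most some $\ell\ge0$ that does not depend on $\mu,\nu,q$. Indeed, there are finitely many choices of $\eta_0$, and only $\omega(\eta_0)$ depends on $q$. That function lies in the complex span of $\eta_0f_0/f_0$ and $\eta_0g_0/g_0$, and $\operatorname{ord}$ takes at most two values on the nonzero elements of this span. We require
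$$N>\kappa+\ell+1.\tag{4}$$
If the basis is empty, take $\ell=0$.

Shrink $E^\circ$ so that $\eta$ has no poles off $E$ near $E^\circ$. Then $\theta$ and $\lambda$ are holomorphic near $E^\circ$. The vector $\theta$ is tangent to $M$, and in an adapted chart it is the $u$-component of $\eta$.

*Passing to the divisor.* Work in an adapted chart, on $\{s\ne0\}$. We have $\eta H=-\frac12\lambda H$, and $\eta(\psi\circ G)=0$ by (F1). Thus $\eta+\frac12\lambda$ annihilates $H\psi(G)$. Since $\varphi(F)=\varphi(u)$ does not depend on $(w,s)$, we get the distributional identity
$$\big(\theta+\tfrac12\lambda\big)\varphi(u)=\big(\eta+\tfrac12\lambda\big)R.\tag{5}$$

Fix a smooth function $\delta(w,s)\ge0$ of integral $1$, compactly supported in $\{|w|<1,\ 1<|s|<2\}$. Let $\delta_\varepsilon$ be the multiple of $\delta(w/\varepsilon,s/\varepsilon)$ with integral $1$. Test (5) against $\chi(u)\delta_\varepsilon(w,s)$, where $\chi$ is any test function.

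The transpose of $\eta+\frac12\lambda$, applied to $\chi\delta_\varepsilon$, has $L^1$ norm $O(\varepsilon^{-\ell-1})$. By (3), the right side therefore contributes $O(\varepsilon^{N-\kappa-\ell-1})$, which tends to $0$ by (4).

In local coordinates $u_1,\dots,u_d$ on $M$, the left side contributes
$$\int\varphi(u)\,\delta_\varepsilon(w,s)\Big(-\sum_i\partial_{u_i}(\theta_i\chi)+\tfrac12\lambda\chi\Big).$$
The functions $\theta_i$ and $\lambda$ are holomorphic across $s=0$. Letting $\varepsilon\to0$ yields
$$\big(\theta(\cdot,0,0)+\tfrac12\lambda(\cdot,0,0)\big)\varphi=0.$$
Thus, for every local holomorphic section $\sigma$ of $F|_{E^\circ}$,
$$\big(\theta\circ\sigma+\tfrac12\lambda\circ\sigma\big)\varphi=0.\tag{6}$$

*Taking a trace.* Since $E$ is projective, $\theta$ and $\lambda$ restrict to regular algebraic functions on $E^\circ$. The dominant morphism $F:E^\circ\to M$ has a multisection. That is, there are a locally closed subvariety $S\subset E^\circ$ and a nonempty Zariski open set $M'\subset M_{\rm reg}$ such that $F:S\to M'$ is a finite unramified covering. Define
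$$(\tilde\theta,\tilde\lambda)(u)=\sum_{e\in S,\ F(e)=u}(\theta,\lambda)(e).$$
These traces are regular on $M'$, and $\tilde\theta$ is tangent to $M'$. One component of $(\tilde\theta,\tilde\lambda)$ equals the degree of the covering. So
$$\xi=\tilde\theta+r\tilde\lambda\,y_0\partial_{y_0}$$
is a nonzero algebraic vector field on $\mathbb C^*\times M'\subset A_f$. Summing (6) over the sheets gives
$$\xi\mu=|y_0|^b\big(\tilde\theta+\tfrac12\tilde\lambda\big)\varphi=0.$$
This contradicts nondegeneracy and proves the claim.

### Step 3. The two maps have the same fibres

The $\mathcal M$-span of the $dF_j$ has dimension $d$. The span of the $dG_j$ contains it and has dimension at most $\dim A_g-1\le d$. So the two spans coincide, both contain $\omega$, and $\dim A_g=\dim A_f$. Consequently:

$$\text{in every adapted chart, }G\text{ and }H\text{ depend only on }u\text{ on the set }\{s\neq0\}.\tag{7}$$

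### Step 4. Algebraicity and propagation

By (7), $\operatorname{ord}G_j=0$ for all $j$, and $c\operatorname{ord}g_0=\kappa>0$. Hence $c$ and $q$ are rational. Write $q=q_1/q_2$ and
$$t*(y,z)=(t^{q_1}\cdot y,\ t^{q_2}\cdot z).$$
The variety $Z$ is a cone for this action. It is irreducible, being the Zariski closure of a holomorphic image of $\mathbb C\times U$.

Choose a positive integer $J$ such that $Jb$ and $Jc$ are integers. On $(\mathbb C^*)^{n+m}$ define
$$\gamma(y,z)=(u,v,h),\qquad h=z_0^{Jc}/y_0^{Jb}.$$
This map is invariant under the action $*$ and has one-dimensional fibres. Moreover,
$$\mu(y)-\nu(z)^q=|y_0|^b\,\Lambda(\gamma(y,z)),\qquad \Lambda(u,v,h):=\varphi(u)-|h|^{1/J}\psi(v).\tag{8}$$

Put $\Gamma=\gamma\circ(f,g)$. Its last component is holomorphic on $\{s\ne0\}$ and has modulus $H^J$. By (7), $\Gamma$ therefore depends only on $u$ in each adapted chart. It extends holomorphically across $E^\circ$, with values in the torus. Its restriction to $E^\circ$ is an algebraic morphism of rank $d$.

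Let $T$ be the Zariski closure of $\Gamma(E^\circ)$ in the torus. It is irreducible of dimension $d$. By Chevalley's constructibility theorem, $\Gamma(E^\circ)$ contains a dense Zariski open subset $T'$ of $T$.

In an adapted chart, $R=\Lambda\circ\Gamma$ is independent of $s$. By (3) and (4) it tends to $0$ as $s\to0$, so it vanishes. Since $\Gamma(u,w,0)=\Gamma(u,w,s)$, we obtain
$$\Lambda=0\quad\text{on }\Gamma(E^\circ)\supset T'.\tag{9}$$
No continuity of $\Lambda$ is used here.

The map $\Gamma$ sends each adapted chart into $T$. By the identity theorem, $\Gamma(U^*)\subset T$. Hence
$$Z\cap(\mathbb C^*)^{n+m}\subset\gamma^{-1}(T),$$
and so $\dim Z\le d+1$. Since $Z$ projects dominantly to $A_f$, equality holds. This proves assertion 1.

The set $Z'=Z\cap\gamma^{-1}(T')$ is Zariski open in $Z$. It meets $(f,g)(U)$, because $T'\subset\Gamma(E^\circ)\subset\Gamma(U^*)$. By (8) and (9), $\mu(y)=\nu(z)^q$ on $Z'$. Therefore $\mu\circ f=(\nu\circ g)^q$ outside the proper analytic set $(f,g)^{-1}(Z\setminus Z')$. This proves assertion 2.

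### Step 5. Equality everywhere

If each gauge is continuous or plurisubharmonic, then $\mu\circ f$ and $(\nu\circ g)^q$ are approximately continuous. They agree everywhere by (F2).

Suppose instead that $f$ is open near $a$. Then $\dim Z=n$. By Remmert's characterization of open holomorphic maps, $\dim_af^{-1}(0)=k-n$ (see [F, Chapter 3]). Choose an $n$-dimensional affine subspace $L\ni a$ such that $a$ is isolated in $L\cap f^{-1}(0)$. By the Nullstellensatz, there is $N_0$ such that
$$|x-a|^{N_0}\le C\|f(x)\|\qquad\text{for }x\in L\text{ near }a.$$
In addition to (4), we require $N>N_0$.

The germ of $(f,g)|_L$ at $a$ is finite, so its image is an $n$-dimensional analytic germ contained in $(Z,0)$. By (F3), the image is all of $(Z,0)$.

Fix $(y,z)\in Z$. For small $t\neq0$ we can write $t*(y,z)=(f,g)(x_t)$, with $x_t\in L$ and $x_t\to a$ as $t\to0$. By (2),
$$|t|^{q_1}\,|\mu(y)-\nu(z)^q|\le C|x_t-a|^N\le C'|t|^{q_1N/N_0}.$$
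Dividing by $|t|^{q_1}$ and letting $t\to0$ gives $\mu(y)=\nu(z)^q$. This holds on all of $Z$, which proves assertion 3.

### Step 6. The polynomial relation

Let $\mu$ be definite. On $Z'$ we have $\mu(y)\le C\|z\|^q$.

If $D_\mu$ is bounded, this gives $\|y\|\le C'\|z\|^q$ on $Z'$, and hence on $Z$ by density. If $\log\mu$ is plurisubharmonic, note that every point of $Z$ is the centre of an analytic disc whose other points lie in $Z'$. The submean inequality then extends $\mu(y)\le C\|z\|^q$ to $Z$.

In both cases $Z\cap\{z=0\}=\{0\}$. Thus $\mathbb C[Z]/(z)$ is finite-dimensional. By the graded Nakayama lemma, $\mathbb C[Z]$ is a finite $\mathbb C[z]$-module. So each $y_i$ satisfies a monic equation over $\mathbb C[z]$ on $Z$. Multiplying by powers of $y_i$, we may give all these equations the same degree $p$.

The ideal of $Z$ is homogeneous for the action $*$. Taking the component of degree $pq_1\alpha_i$ of the $i$-th equation gives (1), with $Q_{ij}$ of weighted degree $jq\alpha_i$. This proves assertion 4 and Theorem B. ∎

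*Proof of Corollary C.* Both gauges are nondegenerate by Proposition 1. The function $\nu\circ g-(\mu\circ f)^{1/q}$ also vanishes to infinite order at $a$, because $t\mapsto t^{1/q}$ is locally Hölder on $[0,\infty)$. If $\dim A_g>\dim A_f$, then Theorem B applied to $(g,f,1/q)$ gives $\dim A_g=\dim A_f$, a contradiction. So Theorem B applies to $(f,g,q)$. ∎

## 4. Proof of Theorem D

Suppose that the conclusion fails for some component, say $g_1$. Let $j$ be the least weighted degree, other than $p\beta_1$, that occurs in $g_1$. Then $j\le p\beta_1+\tau$.

Let $\mathcal R$ be the ring of holomorphic germs along $\mathbb C^n\times\{0\}\subset\mathbb C^n_x\times\mathbb C_s$ whose Taylor coefficients in $s$ are polynomials in $x$. It is an integral domain and contains $h_l(x,s)=g_l(s\cdot x)$. Consider the $n$ linear equations
$$\sum_{i=1}^n\theta_i\,\partial_{x_i}h_l+\sigma\,(s\partial_sh_l-p\beta_lh_l)=0\qquad(1\le l\le n)\tag{10}$$
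in the $n+1$ unknowns $\theta_1,\dots,\theta_n,\sigma$. They have a nonzero solution over $\mathcal R$.

The function $s\partial_sh_1-p\beta_1h_1$ is nonzero, of order exactly $j$ in $s$. Hence $\theta\ne0$. Dividing by a power of $s$, we may assume that $\theta_i\in\mathcal R$, $\theta(\cdot,0)\not\equiv0$ and $\sigma\in\mathcal R[1/s]$. The first equation in (10) gives
$$\operatorname{ord}_s\sigma+j\ge\operatorname{ord}_sh_1\ge\min(j,p\beta_1)\ge j-\tau.$$
Thus $\operatorname{ord}_s\sigma\ge-\tau$.

By (10), the vector field $\eta=\sum_i\theta_i\partial_{x_i}+\sigma s\partial_s$ annihilates every local branch of $s^{-p\beta_l}h_l$ on $\{s\ne0\}$. By (F1) and the homogeneity of $\nu$, it annihilates
$$|s|^{-p}\nu(g(s\cdot x))=\mu(x)^p+R(x,s).$$
By hypothesis, $R=o(|s|^\tau)$ locally uniformly in $x$.

Test the identity $\eta(\mu^p)=-\eta R$ against $\chi(x)\delta_\varepsilon(s)$, as in Step 2. The transpose of $\eta$, applied to this test function, has $L^1$ norm $O(\varepsilon^{-\tau})$. So the right side tends to $0$, and in the limit
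$$\sum_i\theta_i(x,0)\,\partial_{x_i}(\mu^p)=0.$$
By (F1), the same nonzero polynomial vector field annihilates $\mu$. This contradicts nondegeneracy. ∎

## 5. Sharpness

In this section all weights equal $1$, and $q=1$.

**5.1. Fullness is necessary.** We prove the converse in Theorem A. Suppose that a unit vector $e$ does not belong to $C_f$. By compactness, there is $\delta\in(0,1)$ such that
$$|\langle f(x),e\rangle|\le\delta|f(x)|\qquad\text{near }a.\tag{11}$$
After a unitary change of coordinates, $e$ is the last basis vector. Then $n\ge2$ and $|f_n|\le C\max_{j<n}|f_j|$ near $a$, for some $C>0$. We may therefore assume $f_1\not\equiv0$. Put
$$\mu(y)=\max\{|y_1|,\dots,|y_{n-1}|,|y_n|/C\},\qquad g=(f_1,\dots,f_{n-1},Kf_1^2).$$
For every constant $K$, we have $\mu\circ f=\mu\circ g$ near $a$. Fix $x_0$ with $f_1(x_0)\ne0$. For large $K$, the equality fails near $x_0$. This completes the proof of Theorem A. ∎

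**5.2. Conicality is necessary, even for $g=f$.** Construct $\pi$ and $\hat F$ as in Step 1; this does not require conicality. The set $C_f$ is the cone over $\hat F(\pi^{-1}(a))$, so it is algebraic. If $f$ is not conical, there is therefore $x_0$ with $f(x_0)\notin C_f$. Apply (11) with $e=f(x_0)/|f(x_0)|$, and take the norms
$$\mu(y)=|y|,\qquad\nu(y)=\max\{|y|,\ |\langle y,e\rangle|/\delta\}.$$
Then $\mu\circ f=\nu\circ f$ holds near $a$ and fails near $x_0$. Thus the conical maps form the largest class of maps for which Corollary C holds.

**5.3. Nondegeneracy is necessary for the algebraic relation.** We use the flow construction familiar from CR geometry [BR]. Let $\mu$ be continuous or plurisubharmonic, and suppose that $\xi\mu=0$ for a nonzero algebraic vector field $\xi$ on $\{P\ne0\}\subset\mathbb C^n$. We may assume $P(0)=0$.

For large $L$, the field $P^L\xi$ is polynomial, vanishes on $\{P=0\}$, and vanishes to order at least two at $0$. Its time-one map $g$ is a nonlinear biholomorphic germ at $0$. By (F1) and (F2), $\mu\circ g=\mu$ near $0$.

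Take $f=\mathrm{id}$. If $\dim Z=n$, then by (F3) the germ $(Z,0)$ is the graph of $g$. Since $Z$ is a cone, $g$ would be linear. Hence $\dim Z>n$, and no relation (1) holds. I do not claim that nondegeneracy is necessary for the propagation of the identity alone.

**5.4. The exceptional set can occur.** On $\mathbb C^3$ let
$$f=g=(x_1x_2,\ x_2x_3,\ x_3x_1(1-x_1)).$$
This map is full at $0$. For $|x_1|<1$ it omits $\mathbb C^*(1,1,0)$, whereas $f(1,1,1)=(1,1,0)$. Let $\mu=|\cdot|$. Let $\nu=2|\cdot|$ on the line $\mathbb C(1,1,0)$ and $\nu=|\cdot|$ elsewhere. Both are Minkowski functionals of bounded balanced domains. The identity holds near $0$ and fails at $(1,1,1)$.

**5.5. Dimension and order.** The maps $f(x)=x$ and $g(x)=(x,x^2)$, with maximum norms, show that the hypothesis $\dim A_g\le\dim A_f$ cannot be dropped from Theorem B. The maps $f(x)=x$ and $g(x)=x+x^j$, $j\ge2$, satisfy $|f|-|g|=O(|x|^j)$. So $N$ must depend on the maps, and $o$ cannot be replaced by $O$ in Theorem D.
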